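\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\s}{\subseteq}
\newcommand{\db}{\bar{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\ass}[1]{^{#1\text{-}\mathrm{ss}}}
\newcommand{\sll}[1]{/\mkern-5mu/_{#1}\,}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Kempf--Ness type theorems and Ricci curvature}
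\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact growth condition on a K\"ahler potential under which the affine Kempf--Ness theorem holds for a shifted moment map. We then show that it is automatic, at all levels, if the metric is complete with non-negative Ricci curvature and the potential is bounded below, and we apply this to hyperk\"ahler quotients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A Kempf--Ness type theorem says that a symplectic reduction is a geometric invariant theory (GIT) quotient. We study such theorems in the following setting. Let $M$ be a smooth connected complex affine variety of dimension $n\ge1$, let $K$ be a compact Lie group with Lie algebra $\k$, and let $G\coloneqq K_\C$ act algebraically on $M$. Let $f:M\to\R$ be a $K$-invariant K\"ahler potential, with K\"ahler form $\omega\coloneqq 2i\partial\db f$ and moment map
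\begin{equation}\label{eq:mu}
\mu:M\longrightarrow\k^*,\quad \mu(p)(X)=\frac{d}{dt}\Big|_{t=0}f(e^{itX}\cdot p).
\end{equation}
We write $\pi:M\to M\sll{}G\coloneqq\Spec\C[M]^G$ for the affine quotient.

The classical theorem \cite{kem79,sch89} identifies $\mu^{-1}(0)/K$ with $M\sll{}G$ when $f$ is the squared norm of a unitary representation containing $M$. It remains true whenever $f$ is an \emph{exhaustion}, i.e.\ proper and bounded below \cite{aza93,hei99}. For the squared norm, King \cite{kin94} also identified the reduction at the level $\xi=i\,d\chi$, where $\chi:K\to S^1$ is a character, with the twisted GIT quotient $M\sll{\chi}G$. Mayrand \cite{may19} showed that King's theorem fails for general exhaustions, but that it holds at the levels $ai\,d\chi$, $a>0$, provided that
\begin{equation}\label{eq:may}
\C[M]\s o(e^f).
\end{equation}
Here, for a continuous function $u$ and a closed set $Z\s M$ (by default $Z=M$), we say that $u\in o(e^f)$ \emph{on} $Z$ if $\{p\in Z:|u(p)|\ge ce^{f(p)}\}$ is compact for all $c>0$.

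Condition \eqref{eq:may} is not necessary. It is also hard to check, because it compares a transcendental metric with the algebraic structure of $M$. Our first aim is to replace it by a necessary and sufficient condition. Our second and main aim is to show that, for complete metrics of non-negative Ricci curvature with potential bounded below, there is nothing to check.

We allow all central (i.e.\ $K$-fixed) levels $\xi\in\k^*$, rational or not. A \emph{semi-invariant} is a non-zero $u\in\C[M]$ with $u(g\cdot p)=\chi(g)u(p)$ for a character $\chi$ of $G$, and its \emph{weight} is $i\,d\chi\in\k^*$. A \emph{monomial of weight $\xi$} is a function
$$m=|u_1|^{a_1}\cdots|u_k|^{a_k},\quad(k\ge0,\ a_j>0)$$
where the $u_j$ are semi-invariants whose weights $w_j$ satisfy $\sum a_jw_j=\xi$. Let $M\ass{\xi}$ be the set of points where some monomial of weight $\xi$ is non-zero. This is always King's semistable set $M\ass{\chi}$ for some character $\chi$, and if $\xi=ai\,d\chi$ with $a>0$ then this $\chi$ will do (Lemma \ref{lem:git}). We denote its GIT quotient by $M\sll{\xi}G$. Finally, let
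$$U_\xi\coloneqq\{p\in M:\overline{G\cdot p}\cap\mu^{-1}(\xi)\ne\emptyset\}.$$

\begin{theorem}\label{thm:level}
Let $f$ be any $K$-invariant K\"ahler potential and let $\xi\in\k^*$ be central. Then:
\begin{itemize}
\item[(1)] The set $U_\xi$ is open in $M\ass{\xi}$ and is a union of fibres of $M\ass{\xi}\to M\sll{\xi}G$. The inclusion $\mu^{-1}(\xi)\s M\ass{\xi}$ induces an open embedding
\begin{equation}\label{eq:KN}
\mu^{-1}(\xi)/K\longrightarrow M\sll{\xi}G
\end{equation}
whose image is that of $U_\xi$.
\item[(2)] If $m$ is a monomial of weight $\xi$ and $m(p)\ne0$, then $p\in U_\xi$ if and only if $m\in o(e^f)$ on $\overline{G\cdot p}$.
\item[(3)] The map \eqref{eq:KN} is a homeomorphism if and only if every monomial of weight $\xi$ is in $o(e^f)$ on every $G$-orbit closure.
\end{itemize}
\end{theorem}

When \eqref{eq:KN} is a homeomorphism, we say that \emph{the Kempf--Ness theorem holds at level $\xi$}. In that case $U_\xi=M\ass{\xi}$, so the general results recalled in \cite[\S\S2.1--2.2]{may19} apply: freeness of the $K$-action on $\mu^{-1}(\xi)$ is equivalent to freeness of the $G$-action on $M\ass{\xi}$, and it makes $M\sll{\xi}G$ a K\"ahler manifold with the reduced symplectic form.

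Next, we consider all levels at once. A \emph{ray} is a curve $\gamma(t)=e^{itX}\cdot p$, $t\ge0$, with $p\in M$ and $X\in\k$. Following Teleman \cite{tel04}, the action is \emph{energy complete} if every ray with $\int_0^\infty|\dot\gamma|^2dt<\infty$ converges.

\begin{theorem}\label{thm:all}
The following are equivalent:
\begin{itemize}
\item[(1)] the Kempf--Ness theorem holds for every closed subgroup of $K$, at every central level;
\item[(2)] it holds for a maximal torus $T\s K$ at the level $i\,d\chi$, for every character $\chi$ of $T$;
\item[(3)] the action is energy complete;
\item[(4)] $\C[M]\s o(e^{f+h})$ for some smooth $G$-invariant plurisubharmonic function $h$;
\item[(5)] $\C[M]\s o(e^f)$ on every $G$-orbit closure.
\end{itemize}
\end{theorem}

Since $f+h$ has the same moment map as $f$, the implication $(2)\Rightarrow(4)$ is a converse to Mayrand's theorem. The implication $(3)\Rightarrow(1)$ is essentially known, as it can be deduced from the numerical criteria of Teleman \cite{tel04} and King \cite{kin94}; see also \cite{par25}. The proof of Theorem \ref{thm:level} is a localization of exhaustion properties at level $0$ which go back to Azad--Loeb \cite{aza93} and Heinzner--Huckleberry \cite{hei99}.

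We now state the main theorem. Let $r$ denote the Riemannian distance from a fixed point $o\in M$.

\begin{theorem}\label{thm:ric}
There is a constant $\e_n>0$, depending only on $n$, such that the following holds whenever $\omega$ is complete and $\Ric\ge0$.
\begin{itemize}
\item[(1)] If $f$ is bounded below, or more generally if $f+\e_nr^2$ is bounded below, then the Kempf--Ness theorem holds for every closed subgroup of $K$, at every central level.
\item[(2)] If $f+Ar^2$ is bounded below for some $A>0$, the same is true as soon as the Kempf--Ness theorem holds for $K$ at level $0$.
\item[(3)] If $f\ge0$, then for every $u\in\C[M]$ and every compact set $C\s M\sll{}G$ there exists $c>0$ such that
$$|u|\le\exp\big(c(1+f)^{\frac{n}{n+1}}\big)\quad\text{on }\pi^{-1}(C).$$
\end{itemize}
\end{theorem}

In (1), the potential need not be proper, and nothing is assumed about the volume growth, the sectional curvature, or the growth of regular functions. Completeness cannot be dropped, $\Ric\ge0$ cannot be weakened to $\Ric\ge-c/(1+r^2)$ with $c$ arbitrary, and the exponent in (3) is optimal in every dimension (see \S\ref{sec:examples}). We do not know whether the lower bound on $f$ in (1) can be removed altogether.

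To prove (1), we show that $\frac{d}{dt}f(\gamma(t))\to\infty$ along every ray $\gamma$ that does not converge. A finite non-zero limit is excluded by the Cheng--Yau gradient estimate \cite{che75}, which applies because $\Delta f$ is constant. The limit $0$ is excluded by constructing a holomorphic function that would violate the maximum principle along $\gamma$. This uses an Agmon type estimate for $\db$, a technique familiar from the study of Bergman kernels \cite{chr91,ber18}.

\subsection{Hyperk\"ahler quotients}

Hyperk\"ahler metrics are Ricci-flat, so they are natural candidates for Theorem \ref{thm:ric}. Suppose that $M$ has a $K$-invariant hyperk\"ahler structure $(g,\I,\J,\K)$, where $\I$ is the given complex structure, and a hyperk\"ahler moment map $(\mu_\I,\mu_\J,\mu_\K)$ such that $\mu_\C\coloneqq\mu_\J+i\mu_\K$ is algebraic. If $\omega_\I$ has a potential which is bounded below, then averaging gives a $K$-invariant one, say $f$. After adding a central constant, we may assume that $\mu_\I$ is given by \eqref{eq:mu}.

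\begin{theorem}\label{thm:hk}
In this situation, suppose that $g$ is complete. Let $L\s K$ be a closed subgroup with Lie algebra $\l$, let $H\coloneqq L_\C$, and let $\xi_\I,\xi_\J,\xi_\K\in\l^*$ be central. Let
$$Z\coloneqq\{p\in M:\mu_\C(p)|_\l=\xi_\J+i\xi_\K\},\quad N\coloneqq\{p\in Z:\mu_\I(p)|_\l=\xi_\I\}.$$
Then, $N\s Z\ass{\xi_\I}\coloneqq Z\cap M\ass{\xi_\I}$, where semistability refers to $H$, and the induced map
$$N/L\longrightarrow Z\sll{\xi_\I}H$$
is a homeomorphism. The $L$-action on $N$ is free exactly when the $H$-action on $Z\ass{\xi_\I}$ is free. The variety $Z\sll{\xi_\I}H$ then has a complete hyperk\"ahler metric inducing its reduced complex-symplectic structure.
\end{theorem}

For example, let $K$ be connected and consider $T^*G$ with the action of $K\times K$. Kronheimer \cite{kro88} constructed a complete invariant hyperk\"ahler metric on $T^*G$ from solutions $(A_0,\ldots,A_3)$ to the Nahm equations on $[0,1]$. By Dancer--Swann \cite{dan96}, the function
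$$\frac14\int_0^1\big(2|A_1|^2+|A_2|^2+|A_3|^2\big)\,dt$$
is a potential for $\omega_\I$. Mayrand \cite{may19} obtained Theorem \ref{thm:hk} for $T^*G$ and $\xi_\I=ai\,d\chi$ by verifying \eqref{eq:may} through estimates on the Nahm equations. We get it at all central levels, and the only estimate needed is that this integral is non-negative.

\subsection{Organization of the paper}

Theorems \ref{thm:level} and \ref{thm:all} are proved in \S\ref{sec:KN}. In \S\ref{sec:ric} we prove Theorem \ref{thm:ric}, discuss its sharpness, and deduce Theorem \ref{thm:hk}.

\section{Kempf--Ness type theorems}\label{sec:KN}

In this section, $f$ is an arbitrary $K$-invariant K\"ahler potential. We first show how growth along rays controls growth on $M$, then treat level $0$, and finally reduce the other levels to that one.

\subsection{Rays and slopes}

Fix a closed equivariant embedding of $M$ in a representation $V$ of $G$ with a $K$-invariant hermitian norm $\|\cdot\|$, and fix a $K$-invariant inner-product on $\k$. Let $\gamma(t)=e^{itX}\cdot p$ be a ray. As $iX$ is a hermitian operator on $V$, either $\gamma$ converges or $\|\gamma(t)\|\to\infty$. In the second case we call $\gamma$ \emph{divergent}. The moment map equation gives
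\begin{equation}\label{eq:convex}
(f\circ\gamma)'=\mu(\gamma)(X),\quad (f\circ\gamma)''=|\dot\gamma|^2,
\end{equation}
where $|\cdot|$ is the norm of the K\"ahler metric $\omega(\cdot,\I\cdot)$. If $\varphi:M\to\R$ is smooth and convex along rays, we call $\lim_{t\to\infty}(\varphi\circ\gamma)'(t)\in(-\infty,\infty]$ the \emph{slope of $\varphi$ on $\gamma$}. The \emph{slope of $\gamma$} is that of $f$. By \eqref{eq:convex}, energy completeness means that all divergent rays have infinite slope.

Recall that $K\backslash G$ is a complete simply connected manifold of non-positive curvature, on which $G$ acts isometrically on the right, and that its geodesics are the curves $t\mapsto Ke^{itX}g$. By \eqref{eq:convex}, the Kempf--Ness function
$$F_p:K\backslash G\longrightarrow\R,\quad F_p(Kg)=f(g\cdot p)$$
is convex for all $p\in M$.

\begin{lemma}\label{lem:rays}
Let $C\s M\sll{}G$ be compact. There exist $R>0$ and a compact set $\Sigma\s\pi^{-1}(C)\times\k$ such that:
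\begin{itemize}
\item[(1)] every $G$-orbit in $\pi^{-1}(C)$ has a point of norm less than $R$;
\item[(2)] the rays $e^{itX}\cdot b$, for $(b,X)\in\Sigma$, are divergent and cover the set $\{x\in\pi^{-1}(C):\|x\|>R\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Define the $K$-equivariant map $\nu:M\to\k$ by $\langle\nu(p),X\rangle=\frac{d}{dt}\big|_{t=0}\|e^{itX}\cdot p\|^2$. By the classical Kempf--Ness theorem \cite[Corollary 4.7]{sch89}, $\pi$ induces a homeomorphism $\nu^{-1}(0)/K\to M\sll{}G$. So $\nu^{-1}(0)\cap\pi^{-1}(C)$ is compact, and we choose $R$ larger than the norms of its points. A point of minimal norm in an orbit closure is a zero of $\nu$, which gives (1). Let
$$\Sigma\coloneqq\{(b,\nu(b)):b\in\pi^{-1}(C),\ \|b\|=R\}.$$
The corresponding rays diverge, since $\|\cdot\|^2$ is convex along them with initial derivative $|\nu(b)|^2>0$.

Let $x\in\pi^{-1}(C)$ with $\|x\|>R$, and put $E(Kg)\coloneqq\|g\cdot x\|^2$. The closed set $\{E\le R^2\}\s K\backslash G$ is non-empty and does not contain the base point $K$. Let $Kg$ be a point of it nearest to $K$, and let $b\coloneqq g\cdot x$. Then $\|b\|=R$, and the gradient of $E$ at $Kg$ is the initial velocity of the geodesic $Ke^{it\nu(b)}g$, which is non-zero. By Lagrange multipliers, the geodesic from $Kg$ to $K$ starts in the direction of this gradient. Hence $ke^{it\nu(b)}g=1$ for some $t>0$ and $k\in K$, and so $x=e^{it\nu(k\cdot b)}\cdot(k\cdot b)$.
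\end{proof}

\begin{lemma}\label{lem:growth}
Let $C\s M\sll{}G$ be compact and let $\varphi:M\to\R$ be smooth and convex along rays. If $\varphi$ has positive slope on every divergent ray in $\pi^{-1}(C)$, then there exist $A,B>0$ such that
$$\varphi(x)\ge A\log(1+\|x\|)-B\quad\text{for all }x\in\pi^{-1}(C).$$
If all these slopes are infinite, then $A$ can be taken arbitrarily large.
\end{lemma}

\begin{proof}
We identify the elements of $\Sigma$ with rays. By compactness, there exists $\Lambda>0$ with $\log(1+\|\gamma(t)\|)\le\Lambda(1+t)$ for all $\gamma\in\Sigma$ and $t\ge0$. The open sets $\{\gamma\in\Sigma:(\varphi\circ\gamma)'(j)>1/j\}$ increase with $j$ and cover $\Sigma$. So there exist $j$ and $a>0$ such that $(\varphi\circ\gamma)'(j)>a$ for all $\gamma\in\Sigma$. If the slopes are infinite, the same argument gives such a $j$ for every $a>0$. By convexity and compactness, $\varphi(\gamma(t))-at$ is bounded below on $\Sigma\times[0,\infty)$. Lemma \ref{lem:rays} now gives the result with $A=a/\Lambda$.
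\end{proof}

\subsection{Level zero}

The next result is a form of the exhaustion properties found in \cite{aza93,hei99}. We include a proof since we need the statement about slopes.

\begin{proposition}\label{prop:zero}
The $G$-orbit of every point of $\mu^{-1}(0)$ is closed. For a fibre $Y$ of $\pi$, the following are equivalent:
\begin{itemize}
\item[(1)] $Y$ meets $\mu^{-1}(0)$;
\item[(2)] every divergent ray in $Y$ has positive slope;
\item[(3)] $f|_Y$ is an exhaustion;
\item[(4)] $Y\s U_0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $X\in\k$, let $P_X$ be the parabolic subgroup of all $b\in G$ such that $e^{itX}be^{-itX}$ converges in $G$ as $t\to\infty$. Recall that $G=KP_X=P_XK$.

Let $\mu(q)=0$. By the Hilbert--Mumford theorem \cite[Theorem 4.2]{bir71}, the closed orbit in $\overline{G\cdot q}$ can be reached by a one-parameter subgroup. So $e^{itX}g\cdot q$ converges to a point of that orbit for some $X\in\k$ and $g\in G$. Since $G=P_XK$, we may take $g\in K$. Along this ray, $f$ is convex and bounded, with initial derivative $0$. By \eqref{eq:convex} the ray is constant, so $G\cdot q$ is closed.

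Lemma \ref{lem:growth} gives $(2)\Rightarrow(3)$. A minimum of $f$ on an orbit closure is a zero of $\mu$, so $(3)\Rightarrow(4)$, and $(4)\Rightarrow(1)$ is clear.

For $(1)\Rightarrow(2)$, let $q\in Y\cap\mu^{-1}(0)$ and suppose that $\gamma(t)=e^{itX}\cdot p$ is a divergent ray in $Y$ of slope $\le0$. Then $f\circ\gamma\le f(p)$. Since $G\cdot q$ is the closed orbit in $Y$, we have $q\in\overline{G\cdot p}$. Using $G=KP_X$ and moving $q$ in its $K$-orbit, we find $b_j\in P_X$ such that $p_j\coloneqq b_j\cdot p\to q$. The rays
$$\gamma_j(t)\coloneqq e^{itX}\cdot p_j=(e^{itX}b_je^{-itX})\cdot\gamma(t)$$
are divergent. The geodesic rays $Ke^{itX}b_j$ and $Ke^{itX}$ stay at a bounded distance from each other. Hence the first is the limit, as $s\to\infty$, of the segments from $Kb_j$ to $Ke^{isX}$, and by convexity $F_p\le\max(f(p_j),f(p))$ on it. Thus $\gamma_j$ has slope $\le0$, and \eqref{eq:convex} gives
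$$\int_0^\infty|\dot\gamma_j|^2dt\le-\mu(p_j)(X)\longrightarrow0.$$
Fix $R>\|q\|$. For large $j$ there exists $t_j$ with $\|\gamma_j(t_j)\|=R$, and we may assume that $\gamma_j(t_j)\to y\in M$. The ray $e^{itX}\cdot y$ has zero energy on $[0,1]$, so $y\in\ker X\s V$. The orthogonal projection $\Pi:V\to\ker X$ is constant along each $\gamma_j$. Therefore $y=\Pi y=\lim\Pi p_j=\Pi q$, which contradicts $\|y\|=R>\|q\|$.
\end{proof}

\subsection{GIT quotients at central levels}

The weights $i\,d\chi$ of the characters of $K$ form a lattice which spans the space of central elements of $\k^*$. (This is standard for connected $K$. In general, replace a character of the identity component by the determinant of the induced representation.)

Let $G'\s G$ be the intersection of the kernels of all characters. This is a reductive group and $G/G'$ is diagonalizable, so $\C[M]^{G'}$ is generated by finitely many semi-invariants $v_1,\ldots,v_k$. For $p\in M$, let $\mathcal C_p\s\k^*$ be the closed convex cone generated by the weights of the $v_j$ with $v_j(p)\ne0$ (the orbit cone of \cite{ber06}). Every semi-invariant is a linear combination of products of the $v_j$ that have the same character as it does. Hence,
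\begin{equation}\label{eq:cone}
p\in M\ass{\xi}\iff\xi\in\mathcal C_p.
\end{equation}
Recall that $p\in M\ass{\chi}$ if $u(p)\ne0$ for a semi-invariant $u$ whose character is a positive power of $\chi$.

\begin{lemma}\label{lem:git}
Let $\xi\in\k^*$ be central.
\begin{itemize}
\item[(1)] If $\xi=ai\,d\chi$ with $a>0$, then $M\ass{\xi}=M\ass{\chi}$. In general, $M\ass{\xi}=M\ass{\chi}$ for some character $\chi$.
\item[(2)] If $m$ is a monomial of weight $\xi$, then the affine open set $M_m\coloneqq\{m\ne0\}$ is a union of fibres of $M\ass{\xi}\to M\sll{\xi}G$. In particular, its image is $M_m\sll{}G$.
\item[(3)] $U_\xi\s M\ass{\xi}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\xi=ai\,d\chi$. Clearly $M\ass{\chi}\s M\ass{\xi}$. If $\xi\in\mathcal C_p$, then by rationality some product $u$ of the $v_j$ has $u(p)\ne0$ and weight $li\,d\chi$ for an integer $l>0$. Its character differs from $\chi^l$ by one of finite order, so a power of $u$ shows that $p\in M\ass{\chi}$.

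Now let $\xi$ be arbitrary. There are finitely many cones $\mathcal C_p$. The intersection of those containing $\xi$, taken in the space of central elements, is a rational polyhedral cone, and the union of the others is closed. So some rational central element lies in exactly the same cones as $\xi$, and we conclude by \eqref{eq:cone}.

(2) Since $M_m$ is open and invariant, it suffices to show that $m(q)\ne0$ whenever $p\in M_m$ and $q\in\overline{G\cdot p}\cap M\ass{\xi}$. Take a monomial $m'$ of weight $\xi$ with $m'(q)\ne0$. Then $p\in M_{m'}$, and $m/m'$ is continuous and $G$-invariant on $M_{m'}$. So it takes the same non-zero value at $p$ and $q$.

(3) Since $M\ass{\xi}$ is open and invariant, it suffices to show that $\mu(q)=\xi$ implies $\xi\in\mathcal C_q$. Write $\xi=\sum c_j\,i\,d\chi_j$ with $c_j\in\R$, and let $\ell\coloneqq\sum c_j\log|\chi_j|:G\to\R$. The function $F_q-\ell$ on $K\backslash G$ is convex and critical at the base point, so
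\begin{equation}\label{eq:lower}
f(g\cdot q)\ge f(q)+\ell(g)\quad\text{for all }g\in G.
\end{equation}
If $\xi\notin\mathcal C_q$, there exists $X\in\k$ with $\xi(X)>0$ and $w(X)\le0$ for all $w\in\mathcal C_q$. All the $v_j$ are then bounded on the ray $e^{itX}\cdot q$, so this ray lies over a compact subset of $M\sll{}G'$. By Lemma \ref{lem:rays}(1) for $G'$, there are $g_t\in G'$ such that $g_te^{itX}\cdot q$ stays in a compact set. This contradicts \eqref{eq:lower}, as $\ell(g_te^{itX})=t\xi(X)\to\infty$.
\end{proof}

\subsection{The affine Kempf--Ness theorem}

We use the following theorem of Heinzner--Loose \cite{hei94}, which needs no assumption at infinity (see \cite[\S2.1]{may19} for this formulation). The set $U_\xi$ is open, and the inclusion $\mu^{-1}(\xi)\s U_\xi$ induces a homeomorphism $\mu^{-1}(\xi)/K\to U_\xi/{\sim}$, where $p\sim q$ if the closures of $G\cdot p$ and $G\cdot q$ meet in $U_\xi$.

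\begin{proof}[Proof of Theorem \ref{thm:level}]
Let $m$ be a monomial of weight $\xi$. On the affine variety $M_m$, the function
$$f_m\coloneqq f-\log m$$
is a $K$-invariant potential for $\omega$, with moment map $\mu-\xi$. By Lemma \ref{lem:git}, we have $\overline{G\cdot p}\cap\mu^{-1}(\xi)\s M_m$ for all $p\in M_m$. Proposition \ref{prop:zero} for $(M_m,f_m)$ therefore shows that $U_\xi\cap M_m$ is a union of fibres of $M_m\to M_m\sll{}G$. Hence the open set $U_\xi$ is a union of fibres of $M\ass{\xi}\to M\sll{\xi}G$, and these fibres are the classes of $\sim$. The map $M\ass{\xi}\to M\sll{\xi}G$ is a quotient map in the classical topology, by the classical Kempf--Ness theorem on each $M_m$. So $U_\xi/{\sim}$ is an open subspace of $M\sll{\xi}G$, and (1) follows.

Let $p\in M_m$. If $p\in U_\xi$, then $f_m$ is an exhaustion on $\overline{G\cdot p}\cap M_m$ by Proposition \ref{prop:zero}. Conversely, if it is an exhaustion, then it has a minimum, which lies in $\mu^{-1}(\xi)$. This proves (2), because for all $c>0$,
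$$\{x\in\overline{G\cdot p}:m(x)\ge ce^{f(x)}\}=\{x\in\overline{G\cdot p}\cap M_m:f_m(x)\le-\log c\}.$$
Finally, (3) follows from (1) and (2), since $m$ vanishes on $\overline{G\cdot p}$ if $m(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Let $\gamma(t)=e^{itX}\cdot p$ be divergent. After translating by $K$, we may assume that $X\in\Lie(T)$. Some coordinate $u$ in a basis of $T$-weight vectors of $V$ satisfies $|u(\gamma(t))|=e^{ct}|u(p)|\ne0$ with $c>0$. By Theorem \ref{thm:level}, $|u|^k\in o(e^f)$ on $\overline{T_\C\cdot p}$ for all integers $k\ge1$. So the slope of $\gamma$ is at least $kc$ for all $k$.

$(3)\Rightarrow(4)$. Let $\lambda(x)\coloneqq\log(1+\|x\|)$, and let $b$ be the sum of the squared moduli of finitely many generators of $\C[M]^G$. Each set $\{b\le c\}$ is the preimage of a compact subset of $M\sll{}G$. By Lemma \ref{lem:growth}, $f-k\lambda$ is an exhaustion on it for all $k\ge0$. We can therefore choose a smooth convex increasing function $\theta$ such that, for all integers $j\ge0$,
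$$f-j\lambda+\theta(j)\ge j\quad\text{on }\{b\le j+1\}.$$
Let $h\coloneqq\theta\circ b$. For $j\ge k$ we have $f+h-k\lambda\ge j$ on $\{j\le b\le j+1\}$. So $b$ is bounded on each sublevel set of $f+h-k\lambda$, and hence these sets are compact. As $k$ is arbitrary, this is (4).

$(4)\Rightarrow(5)$ holds because $h$ is constant on orbit closures.

$(5)\Rightarrow(1)$. Let $L\s K$ be closed. Each $L_\C$-orbit closure is a closed subset of a $G$-orbit closure. A monomial $\prod|u_j|^{a_j}$ is at most $1+\sum|u_j^k|$, for any integer $k\ge\sum a_j$. So Theorem \ref{thm:level}(3) applies to $L$.
\end{proof}

\section{Metrics of non-negative Ricci curvature}\label{sec:ric}

We now turn to Theorem \ref{thm:ric}. Until \S\ref{sec:examples}, the metric is complete and $\Ric\ge0$. The equation $\omega=2i\partial\db f$ says that
\begin{equation}\label{eq:hess}
\nabla^2f(v,v)+\nabla^2f(\I v,\I v)=|v|^2
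\end{equation}
for all tangent vectors $v$. In particular, $\Delta f=n$.

Besides the volume and Laplacian comparison theorems, we use two facts about complete Riemannian manifolds with $\Ric\ge0$. In both, $c$ depends only on the dimension.
\begin{itemize}
\item (Cheng--Yau \cite{che75}) If $h$ is positive and harmonic on $B(x,2R)$, then $|\nabla\log h|\le c/R$ on $B(x,R)$.
\item (Li--Schoen \cite{li84}) If $w$ is non-negative and subharmonic on $B(x,1)$, then $w(x)\vol B(x,1)\le c\int_{B(x,1)}w$.
\end{itemize}
We apply them on the product $M\times\R$, whose last coordinate we denote by $s$.

\subsection{Rays of non-zero slope}

\begin{proposition}\label{prop:nonzero}
If $f\ge-A(1+r^2)$ for some $A>0$, then every divergent ray has slope $0$ or $\infty$.
\end{proposition}

\begin{proof}
For $R\ge1$, the function
$$h\coloneqq f-\frac n2s^2+(5A+2n+1)R^2$$
is harmonic and positive on the ball of radius $2R$ about $(o,0)\in M\times\R$. By the Cheng--Yau estimate, on the ball of radius $R$ we have $h\le e^ch(o,0)$ and hence $|\nabla h|\le ce^ch(o,0)/R$. Since $h(o,0)=O(R^2)$, it follows that $|\nabla f|\le c_1(1+r)$ on $M$ for some $c_1>0$.

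Let $\gamma$ be a divergent ray and let $\ell(t)$ be the length of $\gamma|_{[0,t]}$. By completeness, $\ell(t)\to\infty$. By the gradient bound, $|(f\circ\gamma)'|\le c_2(1+\ell)\dot\ell$ for some $c_2>0$. If the slope $\sigma$ of $\gamma$ were finite and non-zero, then for large $t$ we would have
$$(f\circ\gamma)''=\dot\ell^2\ge\frac{|\sigma|}{2c_2}\,\frac{\dot\ell}{1+\ell}.$$
Integrating gives $(f\circ\gamma)'\to\infty$, a contradiction.
\end{proof}

\subsection{Peak functions}

Let $\|\cdot\|_2$, $(\cdot,\cdot)$ and $\db^*$ refer to the $L^2$ spaces of the measure $e^{-f}d\mathrm{vol}$. We view $(0,1)$-forms as $(n,1)$-forms with values in the anticanonical bundle, whose metric twisted by $e^{-f}$ has curvature form at least $i\partial\db f=\omega/2$. The Bochner--Kodaira--Nakano inequality on a complete K\"ahler manifold \cite[Chapter VIII, \S\S3--4]{dem12} then gives
\begin{equation}\label{eq:BKN}
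\|\theta\|_2^2\le2\big(\|\db\theta\|_2^2+\|\db^*\theta\|_2^2\big)
\end{equation}
for all $(0,1)$-forms $\theta$ in the domains of $\db$ and $\db^*$. The next lemma is Agmon's argument in the form that we need (cf.\ \cite{chr91,ber18}).

\begin{lemma}\label{lem:agmon}
Let $\alpha$ be a $\db$-closed $(0,1)$-form in $L^2$. There exists $v\in L^2$ such that $\db v=\alpha$ and
$$\|e^\psi v\|_2\le4\|e^\psi\alpha\|_2$$
for all bounded $\frac1{10}$-Lipschitz functions $\psi:M\to\R$.
\end{lemma}

\begin{proof}
By \eqref{eq:BKN}, the self-adjoint operator $\db\db^*+\db^*\db$ on $(0,1)$-forms is invertible, so $\alpha=\db\db^*\beta+\db^*\db\beta$ for some $\beta$. The last term lies in $\ker\db$ and is orthogonal to it, so it vanishes, and hence $\db\beta=0$. Let $v\coloneqq\db^*\beta$.

Multiplication by $e^\psi$ preserves the domains of $\db$ and $\db^*$. Applying \eqref{eq:BKN} to $e^\psi\beta$, we get
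$$\|e^\psi\beta\|_2\le\sqrt2\Big(\|e^\psi v\|_2+\frac15\|e^\psi\beta\|_2\Big),$$
so $\|e^\psi\beta\|_2\le2\|e^\psi v\|_2$. Therefore,
$$\|e^\psi v\|_2^2=(\beta,\db(e^{2\psi}v))=(e^\psi\beta,e^\psi(\alpha+2v\,\db\psi))\le2\|e^\psi v\|_2\Big(\|e^\psi\alpha\|_2+\frac15\|e^\psi v\|_2\Big),$$
which implies the estimate.
\end{proof}

The constants in the next lemma do not depend on the volume of unit balls. This is what allows us to rescale the metric later.

\begin{lemma}\label{lem:peak}
There exists $D\ge1$, depending only on $n$, with the following property. Let $x\in M$ be such that $f(x)\le1$ and $f\ge-1$ on $B(x,D+1)$. Then, there is a holomorphic function $u$ on $M$ such that $|u(x)|\ge\frac34$ and
$$|u(y)|\le\tfrac14\quad\text{whenever }f(y)\le1\text{ and }d(x,y)\ge2D+1.$$
\end{lemma}

\begin{proof}
In this proof, $c$ denotes various constants depending only on $n$. Let $D\ge1$, let $\rho\coloneqq d(x,\cdot)$, and consider the $1$-Lipschitz functions
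$$\eta\coloneqq\min(1,\max(0,D+1-\rho)),\quad\tau\coloneqq\max(0,D-\rho,\rho-D-1).$$
Note that $\eta$ is locally constant on $\{\tau>0\}$. Let $v$ be given by Lemma \ref{lem:agmon} for $\alpha=\db\eta$, so that $u\coloneqq\eta-v$ is holomorphic. Taking $\psi=\frac1{10}\min(\tau,j)$ and letting $j\to\infty$, we get
\begin{equation}\label{eq:decay}
\int_M|v|^2e^{\tau/5-f}\le16\|\db\eta\|_2^2\le c\vol B(x,D+1).
\end{equation}

Suppose that $y=x$ or $\rho(y)\ge2D+1$. Then $\tau(y)\ge D$ and $\rho(y)+D+1\le5\tau(y)$. So $B(x,D+1)\s B(y,5\tau(y))$, and by volume comparison,
\begin{equation}\label{eq:vol}
\vol B(x,D+1)\le(5\tau(y))^{2n}\vol B(y,1).
\end{equation}
On $B(y,1)$ the function $v$ is holomorphic, so $w\coloneqq|v|^2e^{-f}$ satisfies $\Delta w\ge-nw$ there. Indeed, $\Delta\log w=-n$ where $w>0$, and the zeros of $w$ are minima. Hence $we^{\sqrt n s}$ is subharmonic on $B(y,1)\times\R$. The unit ball about $(y,0)$ lies between $B(y,\frac12)\times(-\frac12,\frac12)$ and $B(y,1)\times(-1,1)$, so the Li--Schoen inequality and volume comparison give
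$$w(y)\vol B(y,1)\le c\int_{B(y,1)}w.$$
Since $\tau\ge\tau(y)-1$ on $B(y,1)$, we deduce from \eqref{eq:decay} and \eqref{eq:vol} that
$$|v(y)|^2\le c\,e^{f(y)}\tau(y)^{2n}e^{-\tau(y)/5}.$$
As $\tau(y)\ge D$, we can choose $D$ in terms of $n$ so that $|v(y)|\le\frac14$ whenever, in addition, $f(y)\le1$. The lemma follows, since $\eta(x)=1$ and $\eta=0$ on $\{\rho\ge2D+1\}$.
\end{proof}

\subsection{Rays of slope zero}

With $D$ as in Lemma \ref{lem:peak}, let
$$\e_n\coloneqq\frac1{5(2D+1)^2}.$$

\begin{proposition}\label{prop:slopezero}
If $f+\e_nr^2$ is bounded below, then every divergent ray has positive slope.
\end{proposition}

\begin{proof}
Suppose that $\gamma(t)=e^{itX}\cdot p$ is divergent with slope $\le0$. Then $f\le f(p)$ on $K\cdot\gamma(t)$ for all $t\ge0$. For $t_1>0$, let
$$x\coloneqq\gamma(t_1),\quad R\coloneqq d(x,K\cdot p),\quad\lambda\coloneqq\frac{R}{2D+1}.$$
By completeness, $R\to\infty$ as $t_1\to\infty$. On $B(x,R)$ we have $r\le2R+\max_{K\cdot p}r$, and $\e_n(2R)^2=\frac45\lambda^2$. So we can fix $t_1$ large enough that
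$$f(p)\le\lambda^2\quad\text{and}\quad f\ge-\lambda^2\text{ on }B(x,R).$$
Now apply Lemma \ref{lem:peak} to the K\"ahler form $\lambda^{-2}\omega$ with its potential $\lambda^{-2}f$. In terms of the original metric, we get a holomorphic function $u$ with $|u(x)|\ge\frac34$ and such that $|u(y)|\le\frac14$ whenever $f(y)\le f(p)$ and $d(x,y)\ge R$. In particular, $|u|\le\frac14$ on $K\cdot p$. Since $\gamma$ is divergent and $K$ is compact, we also have $|u|\le\frac14$ on $K\cdot\gamma(t_2)$ for some $t_2>t_1$.

Consider the entire function $\phi(z)\coloneqq u(e^{izX}\cdot p)$. We have $e^{izX}\cdot p\in K\cdot\gamma(\operatorname{Re}z)$ for $\operatorname{Re}z\ge0$. So $\phi$ is bounded on the strip $0\le\operatorname{Re}z\le t_2$, and $|\phi|\le\frac14$ on its boundary. The three lines theorem gives $|u(x)|=|\phi(t_1)|\le\frac14$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ric}\textup{(1)} and \textup{(2)}]
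In both cases, divergent rays have positive slope. This is Proposition \ref{prop:slopezero} in case (1) and Proposition \ref{prop:zero} in case (2). By Proposition \ref{prop:nonzero}, the slopes are infinite. So the action is energy complete and Theorem \ref{thm:all} applies.
\end{proof}

\subsection{Growth rate of the potential}

For part (3) we need the best constant in the gradient estimate. We get it from the Bochner formula and the maximum principle, in the manner of \cite{che75}.

\begin{lemma}\label{lem:grad}
If $f>0$, then $|\nabla f|^2\le(n+1)f$.
\end{lemma}

\begin{proof}
The function $Q\coloneqq|\nabla f|^2/f$ is unchanged when $\omega$ and $f$ are multiplied by the same positive constant. Given $p\in M$, rescale so that $f(p)=1$. The function $f+\frac n2(4-s^2)$ is positive and harmonic on $M\times(-2,2)$, so the Cheng--Yau estimate bounds $Q(p)$ in terms of $n$. Hence $a\coloneqq\sup Q\in(0,\infty)$.

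Choose $p_j$ with $Q(p_j)>a-j^{-3}$. For each $j$, rescale so that $f(p_j)=1$, and let $q_j$ be a maximum of $Q-j^{-1}d(p_j,\cdot)^2$. Then $d(p_j,q_j)\le1/j$ and $Q(q_j)\to a$. Since $|\nabla\sqrt f|\le\sqrt a/2$, we have $f(q_j)\to1$. Moreover, $|\nabla Q|(q_j)\to0$, and $\Delta Q(q_j)\le4n/j$ by Laplacian comparison (in the barrier sense).

At $q_j$, let $e\coloneqq\nabla f/|\nabla f|$. Differentiating $|\nabla f|^2=Qf$ along $e$ gives $\nabla^2f(e,e)\to a/2$. By \eqref{eq:hess}, $\nabla^2f(\I e,\I e)\to1-a/2$, and each of the other $n-1$ complex lines of a unitary frame contributes at least $\frac12$ to $|\nabla^2f|^2$. Since $\Delta f$ is constant and $\Ric\ge0$, the Bochner formula gives
$$2|\nabla^2f|^2\le\Delta(Qf)=nQ+2\langle\nabla Q,\nabla f\rangle+f\Delta Q.$$
In the limit, we obtain
$$\frac{a^2}2+2\Big(1-\frac a2\Big)^2+n-1\le na,$$
that is, $(a-1)(a-n-1)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ric}\textup{(3)}]
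Let $\gamma$ be a ray and let $y\coloneqq1+f\circ\gamma$. Lemma \ref{lem:grad} for the potential $1+f$, together with \eqref{eq:convex}, gives $\dot y^2\le(n+1)y\ddot y$. This says that $\varphi\coloneqq(1+f)^{n/(n+1)}$ is convex along rays. By part (1), $\varphi\to\infty$ on every divergent ray, so its slope there is positive. By Lemma \ref{lem:growth} and since $\varphi\ge1$, the function $\log(1+\|x\|)$ is bounded by a multiple of $\varphi(x)$ on $\pi^{-1}(C)$. The result follows because $u$ is the restriction of a polynomial on $V$.
\end{proof}

\subsection{Counterexamples}\label{sec:examples}

In the first two examples, $K=S^1$ acts on $M=\C^*$ by multiplication, so every $M\sll{\xi}G$ is a point. Write $z=e^{t+i\theta}$ and $f=F(t)$. The metric is $F''(t)(dt^2+d\theta^2)$, and $\mu=F'(t)$ if we identify $\k^*$ with $\R$ so that $z$ has weight $1$.

\begin{example}
Let $F(t)=e^{2t}-t$. Then $f$ is an exhaustion and the metric is flat, but $\mu^{-1}(-1)=\emptyset$. So completeness is needed in Theorem \ref{thm:ric}.
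\end{example}

\begin{example}
Let $F$ be even with $F''(t)=(1+t^2)^{-3/4}$. Then $f$ is an exhaustion. The metric is complete, with $r\sim4|t|^{1/4}$, and its Gauss curvature $-(\log F'')''/(2F'')$ is asymptotic to $-12/r^2$. But $F'$ is bounded, so $\mu^{-1}(\xi)=\emptyset$ for large $\xi$. Thus a quadratically decaying lower bound on $\Ric$ is not enough. This is a complete variant of the example in \cite[\S2.6]{may19}.
\end{example}

\begin{example}
Let $K=\mathrm U(n)$ act on $M=\C^n$, so that $M\sll{}G$ is a point. Let $f=F(t)$, where $t=\log\|z\|^2$, $F(-\infty)=0$, and
$$F'(t)=\bigg(n\int_0^{e^t}\frac{x^{n-1}}{(1+x)^n}\,dx\bigg)^{1/n}.$$
Near the origin, $f$ is an analytic function of $\|z\|^2$ with leading term $\|z\|^2$. As $F',F''>0$, it is a non-negative K\"ahler potential on $\C^n$. We have
$$\det(f_{j\bar k})=e^{-nt}(F')^{n-1}F''=(1+\|z\|^2)^{-n},$$
so $\Ric>0$. As $t\to\infty$ we have $F''\sim(nt)^{(1-n)/n}$, so $\int^\infty\sqrt{F''}\,dt=\infty$ and the metric is complete. Finally, $f$ is asymptotic to a constant multiple of $(\log\|z\|)^{(n+1)/n}$. Hence the exponent in Theorem \ref{thm:ric}(3) cannot be lowered.
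\end{example}

\subsection{Application to hyperk\"ahler quotients}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
Let $S\coloneqq\{p\in M:\mu_\I(p)|_\l=\xi_\I\}$. The metric is complete and Ricci-flat, so Theorem \ref{thm:ric}(1) gives a homeomorphism $S/L\to M\sll{\xi_\I}H$. The set $Z$ is Zariski-closed and $H$-invariant. Hence $Z\sll{\xi_\I}H$ is the closed subset of $M\sll{\xi_\I}H$ corresponding to those closed orbits of $M\ass{\xi_\I}$ that lie in $Z$. The $H$-orbit of a point of $S$ is closed in $M\ass{\xi_\I}$, by Proposition \ref{prop:zero} applied to the pairs $(M_m,f_m)$. So the preimage of $Z\sll{\xi_\I}H$ in $S/L$ is $(S\cap Z)/L=N/L$, which proves the first assertion.

If $H$ acts freely on $Z\ass{\xi_\I}$, then $L$ acts freely on $N$. Conversely, suppose that $L$ acts freely on $N$. For $p\in S$ we have $H_p=(L_p)_\C$ \cite[Proposition 1.3]{tel04}, so all closed orbits in $Z\ass{\xi_\I}$ are free. An orbit which is not closed would contain a closed orbit of smaller dimension in its closure. Hence all orbits in $Z\ass{\xi_\I}$ are closed and free. In this case $N/L$ is a complete hyperk\"ahler manifold, whose complex structure $\I$ and form $\omega_\J+i\omega_\K$ are those of the complex-symplectic reduction $(H\cdot N)/H$ \cite[\S3]{hit87}. Since $H\cdot N=Z\ass{\xi_\I}$, this reduction is $Z\sll{\xi_\I}H$.
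\end{proof}

\end{document}
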